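\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\diam}{{\rm diam}\,}

\begin{document}
\title[Discontinuity of the Kobayashi pseudodistance]{Discontinuity of the Kobayashi pseudodistance in smooth projective families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kobayashi pseudodistance of a compact complex manifold need not depend continuously on the complex structure. The examples are simply connected projective threefolds with ample canonical bundle, and their Kobayashi diameter makes an arbitrarily large jump.
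\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Answering a question of Kobayashi \cite{koba}, Brody proved in \cite{brody} that small deformations of a compact hyperbolic manifold are hyperbolic. One would like to understand more generally how the Kobayashi pseudodistance $d_X$ itself varies with $X$. Recall that, by Royden \cite{royden}, $d_X$ is obtained by integrating the pseudometric
$$k_X(v)=\inf\{1/R\,:\ R>0,\ f:\Delta\rightarrow X\ \text{holomorphic},\ f'(0)=Rv\},\qquad v\in T_X.$$
Here $\Delta$ is the unit disc. We write $\Delta_\rho$ for the disc of radius $\rho$, and $\diam X$ for the diameter of $(X,d_X)$.

Consider a smooth family of compact complex manifolds, that is, a proper holomorphic submersion $\mathcal{X}\rightarrow\Delta$ with connected fibers $X_t$. Two general facts are known. First, $k_{X_t}$, $d_{X_t}$ and $\diam X_t$ are upper semicontinuous in all variables, including $t$ (see \cite{kalka}, \cite{wright}, \cite{zaidenberg} and \cite[Section 1.4]{klv}). This is a basic tool in the proof by Kamenova, Lu and Verbitsky \cite{klv} that $d_X$ vanishes on all $K3$ surfaces. Second, continuity holds near a hyperbolic fiber (Wright \cite{wright}). This leaves the following question, which to our knowledge has remained open.

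\begin{question}\label{qcont}
Does the Kobayashi pseudodistance vary continuously in every smooth family of compact complex manifolds? Does it at least do so when the fibers are projective of general type?
\end{question}

Compactness is essential here, as one sees by removing two points from the central fiber of $\CC\times\Delta$. For related invariants, Wu and Zhou \cite{wuzhou} recently showed that the Oka property and dominability can change in a smooth projective family, but $d_X$ is identically zero on all their fibers.

In this note we answer both parts of Question \ref{qcont} in the negative.

\begin{theo}\label{main}
There is a constant $D$ with the following property. For every $A>0$, there exist a smooth projective family $\mathcal{X}\rightarrow\Delta$ of simply connected threefolds with ample canonical bundle, holomorphic sections $x_t,\,y_t\in X_t$, and a holomorphic family of vectors $v_t\in T_{X_t,x_t}$, such that:

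i) $d_{X_t}(x_t,y_t)=0$ for all $t\neq0$, while $d_{X_0}(x_0,y_0)\geq A$.

ii) $k_{X_t}(v_t)=0$ for all $t\neq0$, while $k_{X_0}(v_0)>0$.

iii) $\diam X_t\leq D$ for all $t\neq0$, while $\diam X_0\geq A$.
\end{theo}

\begin{rema}{\rm
On a product, the Kobayashi pseudodistance lies between the maximum and the sum of those of the factors. Taking products with curves of genus $2$, we get the same statement in every dimension $\geq3$, except for simple connectedness. In particular, in these dimensions the Kobayashi diameter is not a continuous function on the moduli spaces of canonically polarized manifolds.}
\end{rema}

We begin with a degeneration of surfaces. Let $\tau$ be an affine coordinate on $\PP^1$, and identify sections of $\OO_{\PP^1}(6)$ with polynomials of degree $\leq6$ in $\tau$. Put
$$p=\tau^3-1,\qquad r=\tau^3+1,\qquad \Sigma=\{pr=0\}=\{\tau^6=1\},$$
and let $V_t\subset\PP^1\times\PP^2$ be the surface of bidegree $(6,3)$ defined by
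$$F_t=(r^2+t)\,u_0^3+pr\,u_1^3+(p^2+t)\,u_2^3.$$
Near a root of $p$, the function $z=p/r$ is a local coordinate, and $V_0$ has equation
\begin{equation}\label{normic}
u_0^3+z\,u_1^3+z^2u_2^3=0.
\end{equation}
The same holds near a root of $r$, after exchanging $p$ with $r$ and $u_0$ with $u_2$.

\begin{lemm}\label{lesurf}
i) The surface $V_0$ has exactly one singular point over each point of $\Sigma$, and no other. The map $V_0\rightarrow\PP^1$ has no local holomorphic section at any point of $\Sigma$.

ii) For $0<|t|<1$, the surface $V_t$ is smooth, and each fiber of $V_t\rightarrow\PP^1$ is either a smooth cubic or a union of three distinct concurrent lines.
\end{lemm}
{\bf Proof.} For every $t$, the fiber over $\tau=\infty$ is the Fermat cubic.

i) The fibers over $\PP^1\setminus\Sigma$ are smooth, and the only singular point of (\ref{normic}) over $z=0$ is $(0:0:1)$. If $u_0,u_1,u_2$ are germs of holomorphic functions of $z$, not all zero, the nonzero terms of (\ref{normic}) have vanishing orders which are distinct modulo $3$. Their sum is therefore nonzero.

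ii) The derivatives of $r^2+t$ and $p^2+t$, and their difference $4\tau^3$, vanish only at points of $\Sigma\cup\{0\}$. At these points $r^2$ and $p^2$ belong to $\{0,1,4\}$, so $r^2+t$ and $p^2+t$ are nonzero. Hence the three coefficients of $F_t$ have simple roots, and no two of them have a common root. This gives the description of the fibers, and shows that $\partial F_t/\partial\tau\neq0$ at the vertex of each singular fiber.
\cqfd

By a theorem of Buzzard and Lu \cite{buzzardlu}, ii) implies that $d_{V_t}=0$ for $0<|t|<1$. On the other hand, i) says that $V_0$ has six multiple fibers, and it is well known that this prevents the Kobayashi pseudodistance from vanishing (see \cite{buzzardlu}, \cite{campana}). This does not answer Question \ref{qcont}, since $V_0$ is singular.

We will embed the surfaces $V_t$ in a smooth family of threefolds $X_t$, in such a way that $\tau$ extends to a morphism $X_t\rightarrow\PP^1$. The difficulty is that the multiple fibers then disappear. In fact $\tau:X_0\rightarrow\PP^1$ has local sections through the singular points of $V_0$, so discs lying near $V_0$ are not subject to the constraint satisfied by discs in $V_0$. The main point of the paper is that the following Schwarz lemma nevertheless holds. The norm is taken in the spherical metric.

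\begin{theo}\label{schwarz}
Let $X_0$ be the smooth threefold constructed in Section \ref{sec1}. There is a constant $c>0$ such that $k_{X_0}(v)\geq c\,\|d\tau(v)\|$ for all $v\in T_{X_0}$.
\end{theo}

The proof, given in Section \ref{sec2}, rests on a quantitative form of Lemma \ref{lesurf}, i): an approximate solution of (\ref{normic}) must grow very fast. In $X_0$, the relevant approximate solutions come from maps to a hyperbolic manifold, and on large discs these grow slowly. Theorem \ref{main} is deduced in Section \ref{sec3} by a base change which amplifies the jump.

\section{The examples}\label{sec1}

Let $Y\subset\PP^4$ be a smooth Kobayashi hyperbolic hypersurface of degree $d\geq6$. Such hypersurfaces exist by \cite{masudanoguchi}. Choose homogeneous coordinates $(a:u_0:u_1:u_2:u_3)$ such that $q=(1:0:0:0:0)$ lies on $Y$, with tangent hyperplane $u_3=0$. In the chart $a=1$, the triple $u=(u_0,u_1,u_2)$ is a system of local coordinates on $Y$ at $q$, and $u_3=O(|u|^2)$, where $|\cdot|$ is the Euclidean norm. After multiplying the four $u_i$ by a large constant, we may assume that $u$ identifies a neighborhood $B$ of $q$ in $Y$ with the unit ball of $\CC^3$, and that $|u_3|\leq|u|$ on $B$.

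Let $\widetilde{Y}$ be the blow-up of $Y$ at $q$, and $H$ the pull-back of the hyperplane class. The exceptional divisor $E$ is a plane with coordinates $(u_0:u_1:u_2)$.

Let $\mathcal{G}$ be the space of polynomials $G(\tau,u_0,\ldots,u_3)$ which have degree $\leq6$ in $\tau$ and are homogeneous of degree $4$ in the $u_i$. For $G\in\mathcal{G}$, the section
$$aF_t+G\in H^0(\PP^1\times Y,\OO(6)\boxtimes\OO_Y(4))$$
vanishes to order $3$ along $\PP^1\times\{q\}$, with leading term $F_t$. It thus defines a divisor
$$X_t\subset\PP^1\times\widetilde{Y},\qquad X_t\in|\OO(6)\boxtimes\OO(4H-3E)|,$$
whose scheme-theoretic intersection with $\PP^1\times E$ is $V_t$. We denote by $\tau:X_t\rightarrow\PP^1$ and $\pi:X_t\rightarrow Y$ the two projections. The device of adding a general form of the next degree, so that one blow-up suffices to obtain a smooth variety, is that of Luengo's superisolated singularities \cite{luengo}.

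\begin{lemm}\label{legeneral}
For general $G\in\mathcal{G}$:

i) $X_0$ is smooth.

ii) $X_0$ contains no curve $\PP^1\times\{y\}$ with $y\in Y\setminus\{q\}$.
\end{lemm}
{\bf Proof.} At a point $y\neq q$ one of the $u_i$ is nonzero, so evaluation at $y$ maps $\mathcal{G}$ onto $H^0(\PP^1,\OO(6))$. The condition $\PP^1\times\{y\}\subset X_0$ therefore defines an affine subspace of codimension $7$ in $\mathcal{G}$. As $\dim Y=3$, this proves ii).

The same surjectivity shows that the universal hypersurface in $\mathcal{G}\times\PP^1\times(Y\setminus\{q\})$ is an affine bundle over $\PP^1\times(Y\setminus\{q\})$. By generic smoothness, $X_0\setminus V_0$ is smooth for general $G$. At a smooth point of $V_0$, the differential of the equation of $X_0$ is already nonzero on $\PP^1\times E$.

Consider finally the singular point of $V_0$ over a root $\tau_0$ of $p$. In the chart $(u_0,u_1,u_2)=(ex,ey,e)$ of $\widetilde{Y}$, the equation of $X_0$ is
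$$F_0(\tau,x,y,1)+e\,G(\tau,x,y,1,u_3/e)=0,$$
where $u_3/e$ is holomorphic and vanishes for $e=0$. Its derivative with respect to $e$ at our point is $G(\tau_0,0,0,1,0)$, which is nonzero for general $G$. The roots of $r$ are treated in the same way.
\cqfd

We fix such a $G$ from now on. By compactness, $X_t$ is smooth for small $t$. We state the next two lemmas in a form which will also apply after a base change on $\PP^1$.

\begin{lemm}\label{leample}
For $N\geq1$, every smooth divisor $X\in|\OO(6N)\boxtimes\OO(4H-3E)|$ on $\PP^1\times\widetilde{Y}$ is connected and simply connected, and $K_X$ is ample.
\end{lemm}
{\bf Proof.} The classes $H$ and $H-E$ define a closed embedding $\widetilde{Y}\subset\PP^4\times\PP^3$, so their combinations with positive coefficients are ample. In particular $4H-3E=H+3(H-E)$ is ample, and so is $X$. The Lefschetz theorem, applied first to $Y$ and then to $X$, shows that $X$ is connected and simply connected. Since $K_{\widetilde{Y}}=(d-5)H+2E$, the bundle $K_X$ is the restriction of the ample bundle
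$$\OO(6N-2)\boxtimes\OO((d-2)H+(H-E)).$$
\cqfd

\begin{lemm}\label{lezero}
Let $V$ be a smooth projective surface and $f:V\rightarrow\PP^1$ a morphism whose scheme-theoretic fibers are smooth plane cubics or unions of three distinct concurrent lines in a plane. Then $d_V=0$, and $k_V$ vanishes on $T_{V,x}$ for every point $x$ of a smooth fiber.
\end{lemm}
{\bf Proof.} We use the following result of Buzzard and Lu \cite[Proposition 3.7, Lemma 3.8 and proof of Theorem 3.9]{buzzardlu}. If $S\rightarrow\CC$ is a relatively minimal elliptic fibration without multiple fibers, there is a holomorphic map $\Phi:\CC\times\CC\rightarrow S$ over $\CC$ whose restriction to $\{\tau\}\times\CC$ is the universal covering of the fiber $S_\tau$ whenever $S_\tau$ is smooth.

This applies to $f$ over the complement of any point of $\PP^1$, since the fibers are reduced and the components of the singular ones have self-intersection $-2$. Over the smooth fibers, $\Phi$ is surjective and locally biholomorphic. As $d_{\CC^2}$ and $k_{\CC^2}$ vanish, the result follows from the distance decreasing property and the continuity of $d_V$ on $V\times V$.
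\cqfd

\section{A Schwarz lemma for the central fiber}\label{sec2}

The following lemma is the quantitative form of the fact that (\ref{normic}) has no nonzero holomorphic solution.

\begin{lemm}\label{lekey}
For $0<\epsilon\leq1$, there is a constant $C_\epsilon$ with the following property. Let $\delta>0$, and let $v=(v_0,v_1,v_2)$ be a holomorphic map from a neighborhood of $\overline{\Delta}_\epsilon$ to $\CC^3$ such that
$$|v_0^3+z\,v_1^3+z^2v_2^3|\leq\delta\,|v|^3\qquad\text{for }|z|\leq\epsilon.$$
Then
$$\max_{|z|\leq e^{-6}\epsilon}|v|\ \leq\ C_\epsilon\,\delta^{1/24}\max_{|z|\leq\epsilon}|v|.$$
\end{lemm}
{\bf Proof.} We may assume that $v$ is not identically zero. Put
$$x_0=\tfrac16\log(2\delta),\qquad x_1=\tfrac13\log\epsilon,\qquad w_j(s)=s^jv_j(s^3)\quad(j=0,1,2),$$
and $w=(w_0,w_1,w_2)$. For $|s|\leq e^{x_1}$ we have $|s|\leq1$, hence
\begin{equation}\label{compare}
|s|^2\,|v(s^3)|\leq|w(s)|\leq|v(s^3)|.
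\end{equation}
On the (possibly empty) annulus $e^{x_0}\leq|s|\leq e^{x_1}$, the assumption therefore gives
$$|w_0^3+w_1^3+w_2^3|\leq\delta\,|s|^{-6}|w|^3\leq\tfrac12|w|^3.$$
We claim that on this annulus
\begin{equation}\label{nodom}
|w_j|^2\leq\tfrac34|w|^2\qquad(j=0,1,2).
\end{equation}
Otherwise, at some point, one cube has modulus greater than $(3/4)^{3/2}|w|^3$, while the moduli of the two others add up to at most $(1/4)^{3/2}|w|^3$. This is impossible, because $(3\sqrt3-1)/8>1/2$.

The Taylor series of $w_j$ involves only exponents congruent to $j$ modulo $3$. Write $w_j=\sum_{\nu\equiv j}c_\nu s^\nu$, and for $x\leq x_1$ set
$$I(x)=\frac1{2\pi}\int_0^{2\pi}|w(e^{x+i\theta})|^2d\theta=\sum_{\nu\geq0}|c_\nu|^2e^{2\nu x},\qquad \mu_\nu(x)=\frac{|c_\nu|^2e^{2\nu x}}{I(x)}.$$
Then $\sum\mu_\nu=1$. For $x_0\leq x\leq x_1$, integrating (\ref{nodom}) over the circle $|s|=e^x$ shows that $\mu_\nu(x)\leq3/4$ for all $\nu$. On this interval we thus have
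$$(\log I)''=2\sum_{\nu,\nu'}(\nu-\nu')^2\mu_\nu\mu_{\nu'}\geq2\Big(1-\sum_\nu\mu_\nu^2\Big)\geq\frac12.$$
Since $(\log I)'\geq0$ everywhere, it follows that
$$(\log I)'\geq\tfrac12(x_1-1-x_0)\qquad\text{on }[x_1-1,x_1],$$
the inequality being trivial if $x_0\geq x_1-1$. Integrating, and using (\ref{compare}), we get
$$I(x_1-1)\leq e^{(1-x_1)/2}(2\delta)^{1/12}\,I(x_1)\leq e^{(1-x_1)/2}(2\delta)^{1/12}\max_{|z|\leq\epsilon}|v|^2.$$

Let now $|s|=e^{x_1-2}$, so that $|s^3|=e^{-6}\epsilon$. As $\sum_{\nu\geq0}e^{-2\nu}<2$, the Cauchy--Schwarz inequality gives $|w(s)|^2\leq2I(x_1-1)$. By (\ref{compare}), $|v(s^3)|\leq e^{4-2x_1}|w(s)|$. The maximum principle concludes the proof.
\cqfd

{\bf Proof of Theorem \ref{schwarz}.} We have to show that the spherical derivatives at $0$ of the functions $\tau\circ f$, for $f:\Delta\rightarrow X_0$ holomorphic, are bounded. Assume they are not, so that these functions do not form a normal family. By Zalcman's lemma \cite{zalcman}, there are holomorphic maps $f_n:\Delta\rightarrow X_0$, points $z_n$ in a compact subset of $\Delta$, and positive numbers $\rho_n\rightarrow0$ such that, setting
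$$h_n(\zeta)=f_n(z_n+\rho_n\zeta),\qquad g_n=\tau\circ h_n,$$
the $g_n$ converge locally uniformly on $\CC$ to a nonconstant holomorphic map $g:\CC\rightarrow\PP^1$.

We first show that the $h_n$ approach $V_0$. We have
$$d_Y(\pi(h_n(\zeta)),\pi(h_n(0)))\leq d_\Delta(z_n+\rho_n\zeta,z_n),$$
and the right hand side tends to $0$ locally uniformly. Since $Y$ is compact and hyperbolic, we may assume, after passing to a subsequence, that $\pi\circ h_n$ converges locally uniformly to a constant $y\in Y$. If $y\neq q$, then $X_0$ contains $g(\CC)\times\{y\}$, hence $\PP^1\times\{y\}$, contrary to Lemma \ref{legeneral}, ii). So $\pi\circ h_n\rightarrow q$.

Next we choose a good coordinate on the source. By Nevanlinna's theorem on totally ramified values \cite[Chapter 2]{hayman}, at most four points of $\PP^1$ have no simple preimage under $g$. As $\Sigma$ has six points, there is $\zeta_0\in\CC$ with $g(\zeta_0)\in\Sigma$ and $g'(\zeta_0)\neq0$. We assume that $g(\zeta_0)$ is a root of $p$. In the other case, exchange $p$ with $r$ and $u_0$ with $u_2$ in what follows. By Hurwitz's theorem, $g_n(\zeta_n)=g(\zeta_0)$ for some points $\zeta_n\rightarrow\zeta_0$. After replacing $h_n(\zeta)$ by $h_n(\zeta+\zeta_n)$, and $g$ accordingly, the functions
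$$\phi_n=(p/r)\circ g_n,\qquad\phi=(p/r)\circ g$$
satisfy $\phi_n(0)=\phi(0)=0$ and $\phi'(0)\neq0$. Since $\phi_n\rightarrow\phi$ uniformly near $0$, we can choose successively $b_2>0$, $\epsilon\in(0,1]$ and $b_1\in(0,b_2)$ such that for all large $n$:

a) $g_n(\Delta_{b_2})$ is contained in $\{|\tau|<2,\ |r(\tau)|>1\}$, and $\phi_n$ is injective on $\Delta_{b_2}$.

b) $\phi_n(\Delta_{b_2})$ contains $\Delta_{2\epsilon}$.

c) $\phi_n(\overline{\Delta}_{b_1})$ is contained in $\Delta_{e^{-6}\epsilon}$.

\noindent Let $\psi_n:\Delta_{2\epsilon}\rightarrow\Delta_{b_2}$ be the inverse of $\phi_n$. We also fix $R>b_2$ so large that
$$\theta:=\frac{\log(b_2/b_1)}{\log(R/b_1)}<\frac1{25}.$$

For large $n$, the map $\pi\circ h_n$ sends $\overline{\Delta}_R$ into $B$. We can then define
$$U_n=u\circ\pi\circ h_n:\overline{\Delta}_R\rightarrow\CC^3,\qquad M_n(\rho)=\max_{|\zeta|\leq\rho}|U_n(\zeta)|.$$
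We have $M_n(R)\leq1$ and $M_n(R)\rightarrow0$. The map $U_n$ is not identically zero. Indeed, if it were, $h_n\circ\psi_n$ would be a local section of $V_0\rightarrow\PP^1$ at a point of $\Sigma$, which is excluded by Lemma \ref{lesurf}, i). Hence $M_n(b_2)>0$.

On $\pi^{-1}(B)\subset X_0$ we have $F_0(\tau,u)=-G(\tau,u,u_3)$ and $|u_3|\leq|u|$. Dividing by $r^2$, we find a constant $C_0>0$ such that
$$|u_0^3+(p/r)\,u_1^3+(p/r)^2u_2^3|\leq C_0|u|^4$$
at all points of $\pi^{-1}(B)$ where $|\tau|<2$ and $|r|>1$. By a) and b), the map $v=U_n\circ\psi_n$ therefore satisfies the assumption of Lemma \ref{lekey} with $\delta=C_0M_n(b_2)$. Using c), we conclude that
$$M_n(b_1)\leq C_1\,M_n(b_2)^{25/24},$$
with $C_1$ independent of $n$. On the other hand, $\log|U_n|$ is subharmonic, so the three circles theorem gives
$$M_n(b_2)\leq M_n(b_1)^{1-\theta}M_n(R)^\theta\leq M_n(b_1)^{1-\theta}.$$
Combining the two inequalities, we get
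$$M_n(b_2)\leq C_1^{1-\theta}\,M_n(b_2)^{\frac{25}{24}(1-\theta)}.$$
The last exponent is greater than $1$. This is a contradiction, since $M_n(b_2)$ is positive and tends to $0$.
\cqfd

\section{Discontinuity results and further questions}\label{sec3}

Theorem \ref{schwarz} and Lemma \ref{lezero} already show that $d_{X_t}$ is discontinuous at $t=0$. To make the jump large, we pull the family back by Latt\`es maps.

Let $\wp:\CC\rightarrow\PP^1$ be the quotient map by the group of transformations $z\mapsto\pm z+\omega$, $\omega\in\ZZ[i]$, and let $\Lambda=\wp(\frac12\ZZ[i])$ be the set of its four branch values. Composing $\wp$ with a general automorphism of $\PP^1$, we may assume that the fibers of $X_0\rightarrow\PP^1$ and $V_0\rightarrow\PP^1$ over $\Lambda$ are smooth. Choose $\eta\in(0,1)$ such that, for $|t|<\eta$, the threefold $X_t$ is smooth, and so are the fibers of $X_t$ and $V_t$ over $\Lambda$.

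For $m\geq1$, let $\beta_m:\PP^1\rightarrow\PP^1$ be the map of degree $m^2$ defined by
$$\beta_m(\wp(z))=\wp(mz).$$
It is unramified over $\PP^1\setminus\Lambda$, its ramification indices are at most $2$, and it is unramified at $\wp(0)$. Let $X_t^m$ and $V_t^m$ be the inverse images of $X_t$ and $V_t$ under $\beta_m\times Id_{\widetilde{Y}}$, and let $\tau_m:X_t^m\rightarrow\PP^1$ be the first projection.

Since $\beta_m$ ramifies only over smooth fibers, the $X_t^m$, $|t|<\eta$, form a smooth projective family. By Lemma \ref{leample}, they are simply connected with ample canonical bundle. For the same reason, and by Lemma \ref{lesurf}, ii), the surface $V_t^m$ satisfies the assumptions of Lemma \ref{lezero} when $0<|t|<\eta$. Finally, Theorem \ref{schwarz} and the morphism $X_0^m\rightarrow X_0$ give
\begin{equation}\label{pulled}
k_{X_0^m}(v)\geq c\,\|d(\beta_m\circ\tau_m)(v)\|,
\end{equation}
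where $c$ does not depend on $m$.

\begin{lemm}\label{lelower}
There is a constant $c'>0$ such that $d_{X_0^m}(x,y)\geq c'(m-2)$ for all $m$ and all $x,y\in X_0^m$ with $\tau_m(x)=\wp(0)$ and $\tau_m(y)=\wp(\frac12)$.
\end{lemm}
{\bf Proof.} Define a continuous function $\lambda$ on $\PP^1$ by $\lambda(\wp(z))={\rm dist}(z,\ZZ[i])$. By compactness of $\PP^1$, there is $\ell>0$ such that, for every open spherical disc $W$ of radius $\ell$, the connected components of $\wp^{-1}(W)$ have diameter at most $1$. Each component of $\beta_m^{-1}(W)$ is the image under $\wp$ of a component of
$$\wp^{-1}(\beta_m^{-1}(W))=\tfrac1m\,\wp^{-1}(W),$$
so $\lambda$ varies by at most $1/m$ on it.

Let $\gamma$ be a piecewise smooth path from $x$ to $y$, and let $L$ be the spherical length of $\beta_m\circ\tau_m\circ\gamma$. We can cut $\gamma$ into at most $L/\ell+1$ pieces whose images under $\beta_m\circ\tau_m$ have length less than $\ell$. On each piece, $\lambda\circ\tau_m$ varies by at most $1/m$, while it goes from $0$ to $1/2$ along $\gamma$. Hence $L\geq\ell(m-2)/2$. By (\ref{pulled}), the length of $\gamma$ for $k_{X_0^m}$ is at least $cL$.
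\cqfd

\begin{lemm}\label{leupper}
There are constants $D$ and $\eta'\in(0,\eta]$ such that $\diam X_t^m\leq D$ for all $m$ and all $0<|t|<\eta'$.
\end{lemm}
{\bf Proof.} Choose finitely many coordinate discs $W_i\subset\PP^1$, each meeting $\Lambda$ at most at its center, and compact subsets $W_i'\subset W_i$ which cover $\PP^1$. A component of $\beta_m^{-1}(W_i)$ either maps isomorphically to $W_i$, or is the double cover of $W_i$ branched at its center, which then lies in $\Lambda$. Thus the part of the family $(X_t^m)_{|t|<\eta}$ lying over such a component is isomorphic to one of finitely many submersions $\mathcal{Z}\rightarrow\Delta_\eta$, and this finite list does not depend on $m$.

Fix one of them, with fibers $Z_t$, and let $Z_t'\subset Z_t$ be the compact subset lying over $W_i'$. The fibers of $X_0\rightarrow\PP^1$ are ample divisors in $\widetilde{Y}$, hence are connected. Therefore $Z_0$ is connected. We can then find finitely many charts $Q_j\cong\Delta^3\times\Delta_{\eta_j}$ of $\mathcal{Z}$, in which $t$ is the last coordinate, such that the smaller sets $Q_j'\cong\Delta_{1/2}^3\times\Delta_{\eta_j}$ cut out on $Z_0$ open sets whose union is connected and contains $Z_0'$.

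For small $t$, the sets $Q_j'\cap Z_t$ still cover $Z_t'$, by properness. Their union is still connected, because $\mathcal{Z}\rightarrow\Delta_\eta$ is open, so that two of these sets which meet for $t=0$ also meet for small $t$. The diameter of each of them for $d_{Z_t}$ is at most that of $\Delta_{1/2}^3$ for $d_{\Delta^3}$. It follows that the diameter of $Z_t'$ for $d_{Z_t}$ is bounded for small $t$.

As the list is finite, we obtain $D_0$ and $\eta'$, independent of $m$, such that for $|t|<\eta'$, any two points in the same fiber of $\tau_m$ are at distance at most $D_0$ in $X_t^m$. Every such fiber meets $V_t^m$, and $d_{V_t^m}=0$ for $t\neq0$ by Lemma \ref{lezero}. We can thus take $D=2D_0$.
\cqfd

{\bf Proof of Theorem \ref{main}.} Let $D$ be as in Lemma \ref{leupper}. Given $A$, choose $m$ with $c'(m-2)\geq A$, and consider the family $(X_t^m)$ over a small disc, which we rescale to $\Delta$.

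The points $\wp(0)$ and $\wp(\frac12)$ are mapped into $\Lambda$ by $\beta_m$, so the fibers of $V_0^m$ over them are smooth. Hence the projection from the total space of the family $(V_t^m)$ to $\PP^1\times\Delta$ has local holomorphic sections $\sigma$ at $(\wp(0),0)$ and $\sigma'$ at $(\wp(\frac12),0)$. After shrinking the disc, put
$$x_t=\sigma(\wp(0),t),\qquad y_t=\sigma'(\wp(\tfrac12),t),$$
and let $v_t$ be the image under $\sigma(\cdot,t)$ of a fixed nonzero tangent vector to $\PP^1$ at $\wp(0)$.

For $t\neq0$, the points $x_t,y_t$ lie on $V_t^m$, and $v_t$ is tangent to $V_t^m$ at a point of a smooth fiber. The vanishing statements in i) and ii) thus follow from Lemma \ref{lezero}. The upper bound in iii) is Lemma \ref{leupper}. For $t=0$, the lower bounds in i) and iii) follow from Lemma \ref{lelower}. Finally $k_{X_0^m}(v_0)>0$ by (\ref{pulled}), since $\beta_m$ is unramified at $\wp(0)$.
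\cqfd

\subsection{Remarks and open questions}

We return to the family $(X_t)$ of Section \ref{sec1}. The curves which connect the fibers of $V_t$ in Lemma \ref{lezero} may be transcendental. If one allows other deformations of $X_0$, the collapse of the pseudodistance can be produced by algebraic curves alone.

\begin{prop}
There is a sequence of forms $F^{(n)}$ of bidegree $(6,3)$ converging to $F_0$, such that the threefolds $X^{(n)}\subset\PP^1\times\widetilde{Y}$ defined by $aF^{(n)}+G$ are smooth, and any two points of $V^{(n)}=X^{(n)}\cap(\PP^1\times E)$ are joined by a chain of algebraic curves of geometric genus $\leq1$.
\end{prop}
{\bf Proof.} For $l\geq2$, a general surface of bidegree $(2l,3)$ in $\PP^1\times\PP^2$ has arbitrarily small deformations whose projection to $\PP^1$ has an algebraic section. This is proved by Voisin \cite[proof of Theorem 1.5 in the arXiv version]{voisin}, using the density of Noether--Lefschetz loci. Taking $l=3$, we can choose $F^{(n)}\rightarrow F_0$ so that $V^{(n)}$ is smooth and has a section. This rational curve meets all the fibers, which are plane cubics. The threefold $X^{(n)}$ is smooth for large $n$ because $X_0$ is.
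\cqfd

By contrast, Theorem \ref{schwarz} implies that $\tau$ is constant on every entire curve in $X_0$. This has the following consequence for a single manifold.

\begin{coro}
There exist a smooth projective fourfold $M$ of general type and points $x,y\in M$ with $d_M(x,y)=0$ which cannot be joined by a chain of entire curves.
\end{coro}
{\bf Proof.} Let $T$ be a smooth projective curve of genus $2$, and $t$ a nonconstant rational function on $T$ vanishing at a point $o$. The threefolds $X_{t(s)}$ form a smooth projective family over a Zariski neighborhood of $o$. Compactify it to a smooth projective variety $M$ on which the maps to $T$ and $Y$ are morphisms. The fiber of $M$ over $o$ is $X_0$. The map $M\rightarrow T\times Y$ is surjective and generically finite, so $M$ is of general type.

Let $x,y$ be smooth points of $V_0$ with $\tau(x)\neq\tau(y)$. The pair $(x,y)$ is a limit of pairs of points of $V_{t(s)}$, with $s\rightarrow o$ and $s\neq o$. By Lemma \ref{lezero} and the continuity of $d_M$ on $M\times M$, we get $d_M(x,y)=0$. An entire curve in $M$ which meets $X_0$ is contained in $X_0$, since $T$ is hyperbolic, and hence in a fiber of $\tau$. So no chain of entire curves joins $x$ to $y$.
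\cqfd

Our construction needs a surface contracted by a map to a hyperbolic manifold. It therefore says nothing about the following two cases.

\begin{question}
Is the Kobayashi pseudodistance continuous in smooth families of surfaces of general type?
\end{question}

\begin{question}
Is it continuous on the family of smooth hypersurfaces of degree $d\geq n+2$ in $\PP^n$?
\end{question}

\end{document}
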